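\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{The Erd\H{o}s--Dushnik--Miller theorem, the continuum, and the ordinal $\omega\cdot 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\begin{abstract}
We determine which partition relations $\lambda\rightarrow(\omega_1,\beta)^2$ can be proved without information about the size of the continuum. In ZFC, $\omega_3\rightarrow(\omega_1,\omega\cdot2+1)^2$, and $\omega_4\rightarrow(\omega_1,\beta)^2$ for all $\beta<\omega\cdot3$. Analogous relations hold with any uncountable regular cardinal in place of $\omega_1$. On the other hand, it is consistent that the continuum is an arbitrarily large regular cardinal and $2^{\aleph_0}\not\rightarrow(\omega_1,\omega\cdot3)^2$. In the same model $\omega_2\not\rightarrow(\omega_1,\omega+3)^2$ and $\omega_3\not\rightarrow(\omega_1,\omega\cdot2+2)^2$.
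\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the cliques that must occur in a graph on a well-ordered set which has no large independent set. We state the usual arrow notation in these terms.

\begin{Def}
For ordinals $\lambda$, $\alpha$ and $\beta$, the relation $\lambda\rightarrow(\alpha,\beta)^2$ says that every graph with vertex set $\lambda$ has either an independent set of order type $\alpha$ or a clique of order type $\beta$.
\end{Def}

When both goals are countable, $\omega_1$ vertices suffice, by a theorem of Baumgartner and Hajnal \cite{BH}. When both are uncountable, the number of vertices needed depends on cardinal arithmetic: Sierpi\'nski's coloring gives $\cont\not\rightarrow(\omega_1,\omega_1)^2$, while Erd\H{o}s and Rado \cite{ER} proved $\cont^+\rightarrow(\omega_1,\omega_1)^2$. The remaining case is that of one uncountable and one countable goal. Here the Erd\H{o}s--Dushnik--Miller theorem \cite{DM} gives $\kappa\rightarrow(\kappa,\omega)^2$ for all infinite $\kappa$. For uncountable regular $\kappa$ this was sharpened in \cite{ER} to $\kappa\rightarrow(\kappa,\omega+1)^2$. Neither statement involves cardinal arithmetic.

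If the number of vertices equals the first goal, then ZFC cannot do better in general. Hajnal \cite{Haj} derived $\omega_1\not\rightarrow(\omega_1,\omega+2)^2$ from CH. Models of $\lambda\not\rightarrow(\lambda,\omega+2)^2$ for larger $\lambda$ were found by Laver \cite{Lav} and Baumgartner \cite{Bau}. Todorcevic \cite{Treals} forced this relation by a c.c.c.\ poset for any $\lambda$ of uncountable cofinality; see also Komj\'ath \cite{Kom}. Raghavan and Todorcevic \cite{RT} obtained it from a $\lambda$-Suslin tree for successor cardinals $\lambda\leq\cont$.

These results leave open what can be gained by adding vertices while keeping the first goal fixed. Consider the statement that $\omega_2\rightarrow(\omega_1,\beta)^2$ for all $\beta<\omega_1$. It follows from CH by the Erd\H{o}s--Rado theorem. It also follows from PFA, which implies the same relation on $\omega_1$ by work of Todorcevic \cite{Tforcing}. The examples above do not contradict it, since every graph on $\omega_2$ with no clique of type $\omega+2$ has an uncountable independent set. We address the following problem.

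\begin{Question}\label{q:main}
Does ZFC prove $\omega_2\rightarrow(\omega_1,\beta)^2$ for all $\beta<\omega_1$? More generally, for which $\beta$ is there a bound, independent of the value of $\cont$, on the least $\lambda$ with $\lambda\rightarrow(\omega_1,\beta)^2$?
\end{Question}

We show that there is such a bound exactly when $\beta<\omega\cdot3$, and we find the best bound for each of these $\beta$. The answer is given in the following table, whose first column is classical.
\[
\begin{array}{c|cccc}
\lambda & \omega_1 & \omega_2 & \omega_3 & \omega_4 \text{ and above}\\ \hline
\text{ZFC proves }\lambda\rightarrow(\omega_1,\beta)^2\text{ for} & \beta\leq\omega+1 & \beta\leq\omega+2 & \beta\leq\omega\cdot2+1 & \beta<\omega\cdot3
\end{array}
\]
The positive relations are proved in Section \ref{sec:positive}, with an arbitrary uncountable regular cardinal as the first goal. Their optimality is Corollary \ref{cor:main}. For each regular $\lambda\geq\omega_3$ of $\mathbf L$, it gives a cofinality preserving extension of $\mathbf L$ in which $\cont=\lambda$, the first three columns cannot be improved, and $\cont\not\rightarrow(\omega_1,\omega\cdot3)^2$. In this model, finding a clique of type $\omega\cdot3$ takes $\cont^+$ vertices, as many as finding an uncountable clique.

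The threshold comes from a difference between products of two and of three infinite sets. Todorcevic \cite{Tremarks} related Chang's Conjecture to the statement that every coloring of $\omega_2\times\omega_2$ with countably many colors is constant on a product of two infinite sets; see also \cite[Chapter 9]{Twalks}. Zhang \cite{Zha} recently proved the corresponding statement for $\omega_2\times\omega_3$ in ZFC, and our positive results adapt his method. In Section \ref{sec:negative} we obtain $\lambda\not\rightarrow(\omega_1,\omega\cdot3)^2$ in a c.c.c.\ extension, starting from a coloring of $\lambda^3$ which is constant on no product of three infinite sets. Such a coloring is forced in Section \ref{sec:forcing}. No large cardinals are used.

\section{Notation}\label{sec:notation}

We write $\cont$ for $2^{\aleph_0}$, and $H(\kappa)$ for the collection of sets of hereditary cardinality less than $\kappa$. For sets of ordinals, $A<B$ means that each member of $A$ is below each member of $B$. If $\kappa$ is regular and $|X|=\kappa$, a \emph{filtration} of $X$ is a continuous $\subseteq$-increasing $\kappa$-sequence of sets of size less than $\kappa$ with union $X$. For uncountable $\kappa$, any two filtrations of $X$ agree on a club.

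Graphs have no loops. For a set $F$ of vertices, $N(F)$ is the set of vertices adjacent to all members of $F$. A \emph{triangle} is a clique of size three. In a forcing notion, $q\leq p$ means that $q$ is stronger than $p$.

\section{Positive partition relations in ZFC}\label{sec:positive}

In this section $\kappa$ is an uncountable regular cardinal. Suppose that a graph has no independent set of size $\kappa$. Then each set $X$ of vertices has a subset $I$ of size less than $\kappa$ such that every member of $X\setminus I$ has a neighbor in $I$: any maximal independent subset of $X$ will do. We call such an $I$ a \emph{small dominating subset} of $X$.

\begin{Lemma}\label{lem:layers}
Let $\nu\geq\kappa$ be a cardinal, and consider a graph on $\nu^+$ with no independent set of size $\kappa$. There are pairwise disjoint sets $I_\zeta\in[\nu^+]^{<\kappa}$, for $\zeta<\nu$, such that every vertex outside their union has a neighbor in each $I_\zeta$. Their union is bounded in $\nu^+$.
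\end{Lemma}

\begin{proof}
Let $I_\zeta$ be a small dominating subset of $\nu^+\setminus\bigcup_{\eta<\zeta}I_\eta$. The union has size $\nu$.
\end{proof}

The next lemma is a version for $\kappa$ of Zhang's end-extension filtration principle \cite[Theorem 3]{Zha}. The proof is a combinatorial form of his argument.

\begin{Lemma}\label{lem:filtration}
Let $W\subseteq\kappa^{++}$ have size at most $\kappa^+$, and let $h:[\kappa^{++}]^{<\omega}\rightarrow[W]^{<\kappa}$. There are a continuous increasing sequence $\langle P_\xi:\xi<\kappa\rangle$ in $[\kappa^{++}]^{<\kappa}$ and ordinals $\beta_\xi$ such that for all $\xi<\kappa$:
\begin{enumerate}
\item $\beta_\xi\in P_{\xi+1}$ and $P_\xi\cup W<\{\beta_\xi\}$;
\item $h(F\cup\{\beta_\xi\})\subseteq P_\xi$ for every finite $F\subseteq P_\xi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $P\in[\kappa^{++}]^{<\kappa}$ \emph{$\beta$-closed} if $h(F\cup\{\beta\})\subseteq P$ for all finite $F\subseteq P$. Call it \emph{good} if it is $\beta$-closed for unboundedly many $\beta<\kappa^{++}$. In that case let $b(P)$ be the least such $\beta$ above $P\cup W$.

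Choose a continuous increasing sequence $\langle Y_\eta:\eta<\kappa^+\rangle$ in $[\kappa^{++}]^\kappa$, together with a filtration $\langle Y_{\eta,\xi}:\xi<\kappa\rangle$ of each $Y_\eta$. Arrange that $Y=\bigcup_\eta Y_\eta$ contains $W$, and that $b(Y_{\eta,\xi})\in Y_{\eta+1}$ whenever $Y_{\eta,\xi}$ is good. The family $\mathcal F$ of all the sets $Y_{\eta,\xi}$ has size at most $\kappa^+$. Hence there is $\beta^*<\kappa^{++}$ such that every $\beta^*$-closed $P\in\mathcal F$ is good. For such $P$ we have $b(P)\in Y$.

Now build a continuous increasing sequence $\langle Q_\xi:\xi<\kappa\rangle$ of $\beta^*$-closed members of $[Y]^{<\kappa}$, and an increasing sequence of ordinals $\eta_\xi<\kappa^+$, so that:
\begin{itemize}
\item $Q_\xi\subseteq Y_{\eta_\xi}$, and $Y_{\eta_\zeta,\xi}\subseteq Q_{\xi+1}$ for all $\zeta\leq\xi$;
\item if $Q_\xi\in\mathcal F$, then $b(Q_\xi)\in Q_{\xi+1}$.
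\end{itemize}
We can close off at each step because $W\subseteq Y$ and $\kappa$ is regular and uncountable. Let $\eta=\sup_\xi\eta_\xi$. Then $\langle Q_\xi:\xi<\kappa\rangle$ is a filtration of $Y_\eta$, so $Q_\xi=Y_{\eta,\xi}\in\mathcal F$ for all $\xi$ in some club. Let the $P_\xi$ enumerate the sets indexed by this club, and put $\beta_\xi=b(P_\xi)$.
\end{proof}

The first part of the following theorem is an easy observation, included to complete the table.

\begin{Theorem}\label{thm:positive}
For every uncountable regular cardinal $\kappa$:
\begin{enumerate}
\item $\kappa^+\rightarrow(\kappa,\omega+2)^2$;
\item $\kappa^{++}\rightarrow(\kappa,\omega\cdot2+1)^2$;
\item $\kappa^{+++}\rightarrow(\kappa,\beta)^2$ for all $\beta<\omega\cdot3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In each part, fix a graph on the given cardinal $\nu^+$ with no independent set of size $\kappa$. Let $\langle I_\zeta:\zeta<\nu\rangle$ be given by Lemma \ref{lem:layers}, and let $W=\bigcup_\zeta I_\zeta$.

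For (1), a vertex above $W$ has $\kappa$ many neighbors in $W$. By $\kappa\rightarrow(\kappa,\omega+1)^2$, these neighbors contain a clique of type $\omega+1$.

For (2), let $h(F)$ be a small dominating subset of $W\cap N(F)$, and apply Lemma \ref{lem:filtration}. The $\beta_\xi$ are increasing and lie above $W$. The set $P=\bigcup_\xi P_\xi$ has size $\kappa$, so some $I_\zeta$ is disjoint from $P$. Every $\beta_\xi$ has a neighbor in this $I_\zeta$. Hence there is $\delta\in W\setminus P$ such that
\[
S=\{\xi<\kappa:\beta_\xi\text{ is adjacent to }\delta\}
\]
is stationary. For finite $F\subseteq P$, let $g(F)$ be a small dominating subset of $\{\beta_\eta:\eta<\kappa\}\cap N(F\cup\{\delta\})$. For club many $\xi$ we have $g(F)\subseteq\{\beta_\eta:\eta<\xi\}$ for all finite $F\subseteq P_\xi$. Fix such a $\xi\in S$. Put $\beta=\beta_\xi$ and $B=\{\beta_\eta:\eta<\xi\}$, and note that $B\subseteq P_\xi$.

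Call a finite set $F\subseteq P_\xi$ \emph{admissible} if $F\cup\{\delta,\beta\}$ is a clique. The empty set is admissible.

\begin{Claim}
An admissible set can be enlarged to an admissible set by adding a new member of $W$, and also by adding a new member of $B$.
\end{Claim}

\begin{proof}
Let $F$ be admissible. The vertex $\delta$ belongs to $W\cap N(F\cup\{\beta\})$. It does not belong to $h(F\cup\{\beta\})$, since that set is contained in $P_\xi$. So $\delta$ has a neighbor $a\in h(F\cup\{\beta\})$. Then $a\in W\setminus F$ and $F\cup\{a\}$ is admissible.

Likewise $\beta\in N(F\cup\{\delta\})$ and $\beta\notin g(F)\subseteq B$. So $\beta$ has a neighbor $b\in g(F)$. Then $b\in B\setminus F$ and $F\cup\{b\}$ is admissible.
\end{proof}

Alternating these two steps, we get a clique which contains $\beta$ and has infinite intersection with both $W$ and $B$. As $W<B<\{\beta\}$, its order type is at least $\omega\cdot2+1$.

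For (3), fix $n<\omega$ and a set $T>W$ of $\kappa$ many vertices. For each $\zeta<\kappa^{++}$, some $\delta_\zeta\in I_\zeta$ has $\kappa$ many neighbors in $T$. By $\kappa\rightarrow(\kappa,\omega)^2$, these neighbors contain a clique $F_\zeta$ of size $n$. There are only $\kappa$ possibilities for $F_\zeta$. So there is a clique $F\subseteq T$ of size $n$ with $|W\cap N(F)|=\kappa^{++}$. By (2), $W\cap N(F)$ contains a clique of type $\omega\cdot2+1$. Adding $F$ gives a clique of type $\omega\cdot2+1+n$.
\end{proof}

\section{Negative partition relations from a coloring of triples}\label{sec:negative}

We now force a graph whose cliques are controlled by two given colorings. Its edges will carry integer weights, which arrange each clique as a set of branches through a binary tree. We then study convergent sequences inside cliques. The observation that two vertices cannot both be the limit of such a sequence is familiar from proofs of $\lambda\not\rightarrow(\lambda,\omega+2)^2$, such as the one in \cite[Section 3]{RT}.

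\begin{Def}\label{def:colorings}
A function $\psi:\lambda^3\rightarrow\omega$ is \emph{box-free} if it is not constant on $A\times B\times C$ for any infinite $A,B,C\subseteq\lambda$.

A function $d:\omega_2\times\omega_2\rightarrow\omega$ is \emph{separating} if $d(y,a)=0$ exactly when $y\leq a$, and the set $\{a<y:d(y,a)=d(z,a)\}$ is finite whenever $y<z<\omega_2$.
\end{Def}

For the rest of this section, fix a cardinal $\lambda\geq\omega_3$, a box-free $\psi:\lambda^3\rightarrow\omega$, and a separating function $d$. The function $d$ is needed only for the relations on $\omega_2$ and $\omega_3$. For each $z<\omega_3$ fix an injection $e_z:z\rightarrow|z|$. Consider the following five partial functions into $\omega$:
\begin{itemize}
\item $\psi(x,y,z)$, for $x,y,z<\lambda$;
\item $e_y(x)$, for $x<y<\omega_1$;
\item $d(x,y)$, for $x,y<\omega_2$;
\item $e_{e_z(y)}(e_z(x))$, for $x,y<z<\omega_2$ with $e_z(x)<e_z(y)$;
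\item $d(e_z(x),e_z(y))$, for $x,y<z<\omega_3$.
\end{itemize}
A bijection between finite subsets of $\lambda$ is an \emph{isomorphism} if it preserves the order, as well as the domains and values of these five functions. There are countably many isomorphism types.

\begin{Def}
A member of $\QQ$ is a finite graph $\langle D,E\rangle$ with $D\subseteq\lambda$, together with a \emph{weight function} $t:E\rightarrow\omega$, such that:
\begin{itemize}
\item[(Q1)] in each triangle, two edges have the same weight and the third is strictly heavier;
\item[(Q2)] if $K$ is a finite clique and its edge $\{x,x'\}$ is strictly heavier than all its other edges, then the map from $K\setminus\{x'\}$ to $K\setminus\{x\}$ which sends $x$ to $x'$ and fixes the other points is an isomorphism;
\item[(Q3)] if $x<y<z<\omega_2$ form a triangle with heaviest edge $\{x,y\}$, then $e_z(x)<e_z(y)$.
\end{itemize}
We put $q\leq p$ if $p$ is an induced weighted subgraph of $q$.
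\end{Def}

Any new vertex can be added to a condition as an isolated vertex. So $\QQ$, which has size $\lambda$, adds a weighted graph on $\lambda$ satisfying (Q1)--(Q3).

\begin{Lemma}\label{lem:Qccc}
$\QQ$ is c.c.c., and the generic graph has no uncountable independent set.
\end{Lemma}

\begin{proof}
Let $p_i$, for $i<\omega_1$, be conditions with vertex sets $D_i$, and let $x_i\in D_i$ be pairwise distinct. We find $i<j$ and a common extension of $p_i$ and $p_j$ in which $x_i$ and $x_j$ are adjacent. Both assertions follow from this.

By thinning out, we may assume that the $D_i$ form a $\Delta$-system with root $R$, and that $x_i\notin R$. We may also assume that the increasing bijection from $D_i$ to $D_j$ is an isomorphism which fixes $R$ pointwise, preserves edges and weights, and sends $x_i$ to $x_j$. Every one-to-one $\omega_1$-sequence of ordinals has an increasing subsequence of length $\omega_1$. So we may further assume that $x_i$ increases with $i$, and that $e_z(x_i)$ increases with $i$ for each $z\in R\cap\omega_2$ lying above the $x_i$.

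Take any $i<j$. Add the edge $\{x_i,x_j\}$ to the union of $p_i$ and $p_j$, and give it a weight larger than all the others. A clique contained in neither $D_i$ nor $D_j$ consists of $x_i$, $x_j$, and some members of $R$. Its heaviest edge is $\{x_i,x_j\}$. For such a clique, (Q1) holds because $t(x_i,z)=t(x_j,z)$ for its other members $z$. Clause (Q2) is witnessed by the isomorphism from $D_i$ to $D_j$, and (Q3) holds by the last thinning.
\end{proof}

\begin{Theorem}\label{thm:negative}
Suppose that $\lambda\geq\omega_3$, that there is a box-free function on $\lambda^3$, and that there is a separating function. Then a c.c.c.\ poset of size $\lambda$ forces all of the following:
\begin{enumerate}
\item $\lambda\not\rightarrow(\omega_1,\omega\cdot3)^2$;
\item $\omega_3\not\rightarrow(\omega_1,\omega\cdot2+2)^2$;
\item $\omega_2\not\rightarrow(\omega_1,\omega+3)^2$;
\item $\omega_1\not\rightarrow(\omega_1,\omega+2)^2$.
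\end{enumerate}
\end{Theorem}

\begin{proof}
We show that the graph added by $\QQ$, together with its restrictions to $\omega_3$, $\omega_2$ and $\omega_1$, witnesses these relations. By Lemma \ref{lem:Qccc}, it remains to bound the order types of cliques. Work in the extension and fix a clique $K$. Since isomorphisms preserve order, (Q2) implies the following.
\begin{itemize}
\item[$(\dagger)$] If $x<y<z$ are in $K$, then $\{x,z\}$ is not the heaviest edge of this triangle. Consequently $t(x,z)=\min\{t(x,y),t(y,z)\}$.
\end{itemize}

For $x,y\in K$, write $x\sim_n y$ if $x=y$ or $t(x,y)\geq n$. By (Q1) this is an equivalence relation, and each $\sim_n$-class splits into at most two $\sim_{n+1}$-classes. So each $\sim_n$ has finitely many classes. Call $A\subseteq K$ \emph{convergent} if it has order type $\omega$ and, for every $n$, a tail of $A$ lies in one $\sim_n$-class. By diagonalization, every infinite subset of $K$ has a convergent subset.

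A vertex $x\in K$ is a \emph{limit} of a convergent set $A$ if, for every $n$, the $\sim_n$-class of $x$ contains a tail of $A$. Clearly $A$ has at most one limit. If $x\in K$ is not a limit of $A$, then $t(a,x)$ is constant on a tail of $A$, by (Q1).

\begin{Claim}\label{claim:two}
Suppose that $A<B$ are convergent. Then $t$ is constant on the product of a tail of $A$ and a tail of $B$. Moreover, no vertex above $B$ is a limit of $A$.
\end{Claim}

\begin{proof}
Choose $b\in B$ which is a limit of neither $A$ nor $B$. Then $t(a,b)$ is constant for $a$ in a tail of $A$, and $t(b,b')$ is constant for $b'$ in a tail of $B$. Applying $(\dagger)$ to $a<b<b'$ gives the first statement. If $x\in K$ lies above $B$, then $(\dagger)$ gives $t(a,x)\leq t(b,x)$ for all $a\in A$. This proves the second.
\end{proof}

\begin{Claim}\label{claim:constant}
Let $A_1<\dots<A_k$ be subsets of $K$, each of them convergent or a singleton. Suppose that none of the singletons consists of a limit of one of the convergent sets. Then the convergent sets can be replaced by tails so that all sets $\{a_1,\dots,a_k\}$ with $a_i\in A_i$ are isomorphic.
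\end{Claim}

\begin{proof}
By Claim \ref{claim:two} and the remark before it, we can pass to tails so that $t$ is constant on $A_i\times A_j$ for $i\neq j$. Passing to further tails makes all weights within each convergent set larger than these constants. Now let $a_i'\in A_i\setminus\{a_i\}$. Then $\{a_i,a_i'\}$ is the unique heaviest edge of $\{a_1,\dots,a_k,a_i'\}$. By (Q2), replacing $a_i$ with $a_i'$ preserves the isomorphism type. We can change the coordinates one at a time.
\end{proof}

Suppose that $K$ has type $\omega\cdot3$. It contains convergent sets $A<B<C$. By Claim \ref{claim:constant}, $\psi$ is constant on a product of tails of these sets. This is impossible, so (1) holds.

Suppose that $K\subseteq\omega_3$ has type $\omega\cdot2+2$. It contains convergent sets $A<B$ and two vertices above $B$. One of these, say $z$, is not a limit of $B$. By Claim \ref{claim:two} it is not a limit of $A$ either. By Claim \ref{claim:constant}, we may assume that $d$ is constant on $A'\times B'$ and on $B'\times A'$, where $A'=e_z[A]$ and $B'=e_z[B]$. These two sets are infinite and disjoint. Since $d(y,a)=0$ exactly when $y\leq a$, one of them lies entirely below the other. Two members of the upper set now contradict the fact that $d$ is separating. This proves (2).

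Suppose that $K\subseteq\omega_2$ has type $\omega+3$. It contains a convergent set $A$ and vertices $y<z$ above $A$ which are not limits of $A$. We may assume that $t(a,y)$, $t(a,z)$, and the isomorphism type of $\{a,y,z\}$ do not depend on $a\in A$. If the heaviest edge of these triangles is $\{y,z\}$, then (Q2) gives $d(y,a)=d(z,a)$ for all $a\in A$, a contradiction. Otherwise, by $(\dagger)$, the heaviest edge is $\{a,y\}$. Then $e_z(a)<e_z(y)$ by (Q3). So $e_{e_z(y)}(e_z(a))$ is defined and independent of $a\in A$, contradicting injectivity. This proves (3).

Finally, suppose that $K\subseteq\omega_1$ has type $\omega+2$. It contains a convergent set $A$ and a vertex $y$ above $A$ which is not its limit. Claim \ref{claim:constant} makes the injection $e_y$ constant on a tail of $A$. This contradiction proves (4).
\end{proof}

\section{Consistency of $\cont\not\rightarrow(\omega_1,\omega\cdot3)^2$ with a large continuum}\label{sec:forcing}

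It remains to force the hypotheses of Theorem \ref{thm:negative}. Throughout this section the ground model $\V$ satisfies GCH, and $\lambda\geq\omega_3$ is regular.

We will attach a finite set $u(a,b)$ of labels to each pair from $\lambda$. Each $c<\lambda$ will assign a value $f(c,y)$ to each label $y$, and distinct $c$ will agree on few labels. The main requirement is that, for $y\in u(a,b)$, the value $f(c,y)$ can be recovered from labels of smaller rank on the three pairs from $\{a,b,c\}$. An induction along these finitely many labels will then produce a box-free coloring.

Our poset has supports of all sizes below $\lambda$. The method of shrinking intersections through successively smaller cardinals is due to Baumgartner \cite{Bau}. Related constructions were used by Zapletal \cite{Zap} for strongly almost disjoint functions, and by Komj\'ath and Shelah \cite{KS} for set mappings.

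\begin{Def}
Let $\Reg$ be the set of infinite regular cardinals $\leq\lambda$. A \emph{point} is an ordinal $a<\lambda$, and its \emph{rank} is $\rk(a)=\lambda$. A \emph{label} is a pair $y=\langle\kappa,x\rangle$ with $\kappa\in\Reg\setminus\{\omega\}$ and $x\in H(\kappa)$, and its rank is $\rk(y)=\kappa$. The letters $a,b,c$ denote points, $y$ denotes a label, and $z$ denotes either.

For $S\subseteq H(\lambda^+)$, let $\dcl(S)$ be the set of elements definable in $\langle H(\lambda^+),\in\rangle$ with parameters from $S$. For $\delta\in\Reg$ put $B_\delta=H(\delta)\cup\{\delta\}$. All of these notions are computed in $\V$.
\end{Def}

The sets $B_\delta$ increase with $\delta$, and $B_\omega\subseteq\dcl(\emptyset)$. For $\kappa\in\Reg$ there are at most $\kappa$ labels of rank $\leq\kappa$, and they all lie in $\dcl(B_\kappa)$.

\begin{Def}
A \emph{precondition} is a triple $p=\langle\ell,u,F\rangle$ satisfying (C1)--(C3) below. We call $\ell(z)$ the \emph{level} of $z$, and we write $\ell(z_1,\dots,z_k)$ for $\max_i\ell(z_i)$.
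\begin{itemize}
\item[(C1)] $\ell$ assigns to each point or label $z$ a cardinal $\ell(z)\in\Reg$ with $\ell(z)\leq\rk(z)$. For each $\kappa\in\Reg$, the set
\[
D_\kappa(p)=\{z:\ell(z)<\min\{\kappa,\rk(z)\}\}
\]
has size less than $\kappa$.
\item[(C2)] $u(a,b)=u(b,a)$ is a finite set of labels, and $u(a,a)=\emptyset$. If $y\in u(a,b)$, then $\ell(y)\leq\ell(a,b)<\rk(y)$.
\item[(C3)] $F(c,y)$ is a finite function. Each of its \emph{entries} $\langle\delta,\xi\rangle$ satisfies $\delta\in\Reg$, $\ell(c,y)<\delta\leq\rk(y)$, and $\xi<\delta$. We call $\delta$ the \emph{key} of the entry.
\end{itemize}
Put $u(a,b,c)=u(a,b)\cup u(a,c)\cup u(b,c)$, and let $u^{<y}(a,b,c)$ be the set of its members of rank less than $\rk(y)$. Put
\[
f(c,y)=\bigl\langle F(c,y)\restrict\rk(y),\ \{\xi:\langle\rk(y),\xi\rangle\in F(c,y)\}\bigr\rangle.
\]
A precondition is a \emph{condition} if it also satisfies:
\begin{itemize}
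\item[(C4)] if $a\neq b$, then $a\in\dcl(u(a,b)\cup B_{\ell(a,b)})$;
\item[(C5)] if $y\in u(a,b)$ and $c$ is any point, possibly $a$ or $b$, then
\[
f(c,y)\in\dcl\bigl(u^{<y}(a,b,c)\cup B_{\ell(a,b,c)}\bigr).
\]
\end{itemize}
\end{Def}

For fixed $y$, the value $f(c,y)$ determines $F(c,y)$. The reason for using $f$ is that it does not mention the ordinal $\rk(y)$, so that $f(c,y)\in H(\rk(y))$. Subscripts will indicate the precondition to which $\ell$, $u$, $F$ or $f$ belongs.

\begin{Def}
$\PP$ is the set of conditions, with $q\leq p$ if the following hold.
\begin{itemize}
\item[(O1)] $\ell_q(z)\leq\ell_p(z)$ for all $z$.
\item[(O2)] $u_p(a,b)$ consists of the labels in $u_q(a,b)$ of rank $>\ell_p(a,b)$, and $F_p(c,y)$ consists of the entries of $F_q(c,y)$ with key $>\ell_p(c,y)$.
\item[(O3)] If $c\neq c'$, $\delta=\ell_p(y)$, and $\ell_p(c),\ell_p(c'),\ell_q(y)<\delta$, then $F_q(c,y)$ and $F_q(c',y)$ have different restrictions to the keys $\geq\delta$.
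\end{itemize}
\end{Def}

This relation is transitive. To check (O3) when $r\leq q\leq p$, use $r\leq q$ if $\ell_q(y)=\delta$. If $\ell_q(y)<\delta$, the difference is already present in $q$, and it persists by (O2). The weakest condition has $\ell=\rk$ and all values of $u$ and $F$ empty. A condition $p$ is determined by its restriction to $D_\lambda(p)$, so $|\PP|\leq\lambda$.

Let $p$ be a precondition and let $\kappa\in\Reg$. Define $p^\kappa$ by raising the level of each $z\in D_\kappa(p)$ to $\min\{\kappa,\rk(z)\}$, deleting the labels of rank $\leq\kappa$ from the values of $u$, and deleting the entries with key $\leq\kappa$ from the values of $F$. This is again a precondition. The following consequences of (C2) and (C3) will be used often.
\begin{itemize}
\item If $\{a,b\}\not\subseteq D_\kappa(p)$, then $u_p(a,b)=u_{p^\kappa}(a,b)$.
\item If $\{c,y\}\not\subseteq D_\kappa(p)$, then $F_p(c,y)=F_{p^\kappa}(c,y)$.
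\item If $a,b\in D_\kappa(p)$, then $u_p(a,b)\subseteq D_\kappa(p)$.
\end{itemize}
Let $\PP^\kappa=\{p\in\PP:D_\kappa(p)=\emptyset\}$. Note that $\PP^\omega=\PP$.

\begin{Lemma}\label{lem:projection}
Let $\kappa\in\Reg$.
\begin{enumerate}
\item If $p\in\PP$, then $p^\kappa\in\PP^\kappa$. If $p$ is a precondition and $p^\kappa\in\PP$, then $p$ satisfies every instance of (C4) and (C5) whose points are not all in $D_\kappa(p)$.
\item For $p,q\in\PP$ we have $p\leq p^\kappa$, and $q\leq p$ implies $q^\kappa\leq p^\kappa$.
\item If $p\in\PP$, $q\in\PP^\kappa$ and $q\leq p^\kappa$, then there is $r\leq p$ such that $r^\kappa=q$, $D_\kappa(r)=D_\kappa(p)$, and $r$ agrees with $p$ on this set.
\item Every decreasing sequence in $\PP^\kappa$ of length at most $\kappa$ has a lower bound in $\PP^\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), the level of a set of points in $p^\kappa$ is the maximum of $\kappa$ and its level in $p$. All deleted labels and entries belong to $\dcl(B_\kappa)$. If $\rk(y)>\kappa$, then $f_p(c,y)$ and $f_{p^\kappa}(c,y)$ are definable from each other over $B_\kappa$. If $\rk(y)\leq\kappa$, then $f_p(c,y)\in B_\kappa$. Both statements follow.

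In (2), clauses (O1) and (O2) are immediate. For $p\leq p^\kappa$, clause (O3) is vacuous. In an instance of (O3) for $q^\kappa\leq p^\kappa$ we have $\delta>\kappa$, so it follows from the same instance for $q\leq p$.

For (3), put $D=D_\kappa(p)$. Members of $D$ have the least level allowed in $\PP^\kappa$, both in $p^\kappa$ and in $q$. So $q$ and $p^\kappa$ agree on $D$, by (O2). Let $r$ agree with $p$ on members of $D$ and on pairs contained in $D$, and with $q$ elsewhere. Then $r$ is a precondition, $r^\kappa=q$, and $D_\kappa(r)=D$. Instances of (C4) and (C5) whose points lie in $D$ hold as they do in $p$, and the others hold by (1).

Clauses (O1) and (O2) for $r\leq p$ are trivial within $D$, and follow from $q\leq p^\kappa$ elsewhere. If $\ell_r(y)<\ell_p(y)=\delta$, then $y\notin D$ and $\delta>\kappa$. A point of level less than $\delta$ in $p$ still has level less than $\delta$ in $p^\kappa$. So (O3) also follows from $q\leq p^\kappa$.

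For (4), each level is eventually constant along the sequence. By (O2), so is each value of $u$ and $F$. Take these eventual values. For $\delta\leq\kappa$ the set $D_\delta$ remains empty, and for $\delta>\kappa$ it is a union of at most $\kappa$ sets of size less than $\delta$. This gives (C1). Each instance of the other clauses, including (O1)--(O3), involves only finitely many values, so it holds in the limit.
\end{proof}

The next lemma is the main step. We use case (A) for a density argument and case (B) for the chain condition.

\begin{Lemma}\label{lem:amalgamation}
Let $\kappa\in\Reg$ be uncountable, and let $p_i=\langle\ell_i,u_i,F_i\rangle$, for $i=1,2$, be conditions with $p_1^\kappa=p_2^\kappa=q$. Put $D_i=D_\kappa(p_i)$, $D=D_1\cup D_2$, and $R=D_1\cap D_2$. Assume one of the following.
\begin{itemize}
\item[(A)] $D_2$ consists of a single point, and this point is not in $D_1$.
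\item[(B)] All of the following hold:
\begin{itemize}
\item[(i)] $p_1$ and $p_2$ agree on $R$;
\item[(ii)] if $y\in D\setminus R$ is a label, then $\rk(y)>\kappa$, and $F_q(c,y)\neq F_q(c',y)$ for all distinct points $c,c'\in R$;
\item[(iii)] there is a map $\pi$ from the points of $D_2$ to the points of $D_1$ which fixes the points of $R$, such that for all points $a,b\in D_2$ we have $\ell_2(a)=\ell_1(\pi a)$, the sets $u_2(a,b)$ and $u_1(\pi a,\pi b)$ contain the same labels of rank $\leq\kappa$, and $F_2(a,y)=F_1(\pi a,y)$ for all labels $y\in R$ of rank $\leq\kappa$.
\end{itemize}
\end{itemize}
Then there is $r\leq p_1,p_2$ with $r^\kappa=q$.
\end{Lemma}

\begin{proof}
Put $m=\min\{\ell_1,\ell_2\}$, and extend $m$ to finite sets by taking maxima. Thus $m$ agrees with $\ell_i$ on $D_i$, and with $\ell_q$ outside $D$. Call a pair $\{a,b\}$ or $\{c,y\}$ \emph{mixed} if it meets both $D_1\setminus R$ and $D_2\setminus R$. In case (B), extend $\pi$ by the identity on the points of $D_1$.

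We first define a new label, which will be placed on all mixed pairs of points. Let $\mathcal S$ be the family of nonempty sets of at most three points of $D$. For each $\delta\in\Reg\cap\kappa$, clause (C1) shows that fewer than $\delta$ members $s$ of $\mathcal S$ have $m(s)<\delta$, and that at most $\delta$ have $m(s)=\delta$. By recursion on $\delta$ we obtain an injection
\[
v:\mathcal S\rightarrow\kappa\quad\text{with}\quad v(s)<m(s)\text{ for all }s\in\mathcal S.
\]
Write $v(c)$ for $v(\{c\})$. An entry with key $\kappa$ can occur in $F_i(c,y)$ only if $c,y\in D_i$. So there is an injection $\tau$ from the points of $D$ into $\kappa$ such that no $\langle\kappa,\tau(c)\rangle$ occurs as an entry in $p_1$ or $p_2$.

Every $s\in\mathcal S$ has level $\kappa$ in $q$. Choose a finite set $E_s\subseteq H(\kappa)$ containing:
\begin{itemize}
\item the parameters from $H(\kappa)$ needed for the finitely many instances of (C4) and (C5) in $q$ whose points lie in $s$;
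\item $\tau(c)$ and $v(c)$, for $c\in s$;
\item for $a,b,c\in s$ and $y\in u_q(a,b)$, all ordinals below $\kappa$ among $m(y)$ and the keys and values of $F_1(c,y)$ and $F_2(c,y)$.
\end{itemize}
Let $\sigma$ be a function sending each $v(s)$ to a finite sequence enumerating $E_s$. Then $\sigma\in H(\kappa)$. Choose $\xi<\kappa$ so that the label $y^*=\langle\kappa,\langle\sigma,\xi\rangle\rangle$ is not in $D$. Then $m(y^*)=\kappa$, and
\begin{equation}\tag{$*$}
E_s\cup\{\kappa\}\subseteq\dcl(\{y^*\}\cup B_{m(s)})\quad\text{for all }s\in\mathcal S.
\end{equation}

Now we define $r$. If $\{a,b\}$ is not mixed, put $u_r(a,b)=u_1(a,b)\cup u_2(a,b)$. If it is mixed, put
\[
u_r(a,b)=u_q(a,b)\cup\{y^*\}\cup u^-(a,b).
\]
Here $u^-(a,b)$ is empty in case (A). In case (B) it is the set of labels of rank $\leq\kappa$ in $u_1(\pi a,\pi b)$.

For points put $\ell_r(a)=m(a)$. For labels put
\[
\ell_r(y)=\min\bigl(\{m(y)\}\cup\{m(a,b):\{a,b\}\text{ is mixed and }y\in u_r(a,b)\}\bigr).
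\]
Say that $y$ is \emph{lowered} if $\ell_r(y)<m(y)$. A label $y\in u^-(a,b)$ already satisfies $m(y)\leq\ell_1(\pi a,\pi b)=m(a,b)$. So a lowered label $y$ is either $y^*$, or a member of $u_q(a,b)$ for some mixed pair, in which case its rank exceeds $\kappa$. In both cases $m(y)\leq\kappa$.

Finally, let $F_r(c,y)$ be $F_1(c,y)\cup F_2(c,y)$ together with the following entries:
\begin{itemize}
\item[$(\alpha)$] $\langle\kappa,\tau(c)\rangle$, if $\{c,y\}$ is mixed and $\rk(y)>\kappa$;
\item[$(\beta)$] $\langle m(y),v(c)\rangle$, if $y$ is lowered and $m(c)<m(y)$.
\end{itemize}
In $(\beta)$ we have $m(c)<\kappa$, so $c\in D$ and $v(c)<m(c)<m(y)$.

On a pair contained in $D_i$, the unions $u_1\cup u_2$ and $F_1\cup F_2$ give the value in $p_i$. On a pair contained in neither $D_1$ nor $D_2$, they give the value in $q$. In particular, all keys of $F_1(c,y)\cup F_2(c,y)$ exceed $m(c,y)$, and they exceed $\kappa$ if $\{c,y\}$ is mixed. If both $(\alpha)$ and $(\beta)$ apply, then $y\in D$, so $m(y)<\kappa$. Hence $F_r(c,y)$ is a function, and it satisfies (C3).

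The definition of $\ell_r$ ensures (C2). For (C1), note that $D_\delta(r)$ is contained in the union of $D_\delta(p_1)$, $D_\delta(p_2)$, and the finite sets $u_r(a,b)$ with $m(a,b)<\delta$. Thus $r$ is a precondition. By construction $r^\kappa=q$, and the points of $D_\kappa(r)$ are those of $D$.

\begin{Claim}
$r$ is a condition.
\end{Claim}

\begin{proof}
By Lemma \ref{lem:projection}(1), we need only consider instances whose points lie in $D$. Clause (C4) for a pair contained in $D_i$ is inherited from $p_i$. For a mixed pair it follows from (C4) in $q$ and $(*)$.

For (C5), let $s=\{a,b,c\}\subseteq D$, let $y\in u_r(a,b)$, and put $\delta=m(s)$. There are three cases.

Suppose first that $y=y^*$. Then $\{a,b\}$ is mixed, so $y^*$ is lowered and $F_r(c,y^*)=\{\langle\kappa,v(c)\rangle\}$. Hence $f_r(c,y^*)=\langle\emptyset,\{v(c)\}\rangle\in B_\delta$.

Suppose next that $\rk(y)>\kappa$, so that $y\in u_q(a,b)$. If $s\subseteq D_i$, then $y\in D_i$, and $F_r(c,y)$ differs from $F_i(c,y)$ by at most an entry of type $(\beta)$. Its key is $m(y)\leq m(a,b)\leq\delta$, so the entry lies in $\dcl(B_\delta)$. The instance therefore follows from the one in $p_i$.

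If $s$ is contained in neither $D_i$, then it contains a mixed pair. Hence
\[
u_q^{<y}(a,b,c)\cup\{y^*\}\subseteq u_r^{<y}(a,b,c).
\]
The value $f_q(c,y)$ is definable from $u_q^{<y}(a,b,c)\cup E_s\cup\{\kappa\}$. The finitely many entries of $F_r(c,y)\setminus F_q(c,y)$ have keys $\leq\kappa<\rk(y)$, and they are definable from $E_s\cup\{\kappa\}$. So the instance follows from $(*)$.

Suppose finally that $y\neq y^*$ and $\rk(y)\leq\kappa$. Neither $(\alpha)$ nor $(\beta)$ applies to $y$. In case (A) we must have $a,b\in D_1$. Then either $c\in D_1$ and we use $p_1$, or $F_r(c,y)=\emptyset$ and there is nothing to prove.

In case (B), for all points $a',b'\in D$, the sets $u_r(a',b')\setminus\{y^*\}$ and $u_1(\pi a',\pi b')$ contain the same labels of rank $\leq\kappa$. So $y\in u_1(\pi a,\pi b)$, and $y\in R$ by (ii). By (iii),
\[
F_r(c,y)=F_1(\pi c,y),\qquad u_r^{<y}(a,b,c)=u_1^{<y}(\pi a,\pi b,\pi c),\qquad \delta=\ell_1(\pi a,\pi b,\pi c).
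\]
Thus (C5) for $\pi a,\pi b,\pi c$ in $p_1$ gives the required instance.
\end{proof}

\begin{Claim}
$r\leq p_i$ for $i=1,2$.
\end{Claim}

\begin{proof}
Clause (O1) is clear. On a pair contained in $D_i$, the only possible addition to $p_i$ is an entry of type $(\beta)$. Its key is $m(y)=\ell_i(y)$, so (O2) permits it. On any other pair, $p_i$ agrees with $q$. The added labels have rank at most $\kappa\leq\ell_i(a,b)$, and the added entries have key at most $\min\{\kappa,\rk(y)\}\leq\ell_i(c,y)$. This proves (O2).

For (O3), let $\delta=\ell_i(y)>\ell_r(y)$, and let $c\neq c'$ have level less than $\delta$ in $p_i$. Since $r^\kappa=p_i^\kappa$, we have $\delta\leq\kappa$, and so $c,c'\in D_i$. If $m(y)=\delta$, then $y$ is lowered, and $(\beta)$ supplies the distinct values $v(c)$ and $v(c')$ at the key $\delta$.

Otherwise $y\in D_{3-i}\setminus R$. This cannot happen in case (A), since $D_2$ contains neither a label nor two points. In case (B) we have $\rk(y)>\kappa$ and $\delta=\kappa$. If $c,c'\in R$, then (ii) gives the required difference. If, say, $c\notin R$, then $\langle\kappa,\tau(c)\rangle$ is an entry of $F_r(c,y)$. By the choice of $\tau$, and since $m(y)<\kappa$, it is not an entry of $F_r(c',y)$.
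\end{proof}

These two claims prove the lemma.
\end{proof}

\begin{Lemma}\label{lem:preserve}
$\PP$ is $\sigma$-closed and preserves all cofinalities.
\end{Lemma}

\begin{proof}
The first statement is Lemma \ref{lem:projection}(4) for $\kappa=\omega$. For the second we use Easton's factoring argument. Let $G$ be $\PP$-generic over $\V$, and let $\kappa\in\Reg$ with $\omega<\kappa<\lambda$. By Lemma \ref{lem:projection}, the map $p\mapsto p^\kappa$ is a projection. Hence $G^\kappa=G\cap\PP^\kappa$ is $\PP^\kappa$-generic, and $G$ is generic over $\V[G^\kappa]$ for
\[
\PP/G^\kappa=\{p\in\PP:p^\kappa\in G^\kappa\}.
\]
Moreover $\V[G^\kappa]$ has no new $\kappa$-sequences of ordinals. In particular it preserves $\kappa^+$ and satisfies $\kappa^{<\kappa}=\kappa$.

\begin{Claim}
$\PP/G^\kappa$ is $\kappa^+$-c.c.\ in $\V[G^\kappa]$.
\end{Claim}

\begin{proof}
Let $p_i\in\PP/G^\kappa$ for $i<\kappa^+$. We may assume that the sets $D_i=D_\kappa(p_i)$ form a $\Delta$-system with root $R$. Let $E$ be the set of labels of level at most $\kappa$ in $p_0$. It consists of the labels of rank $\leq\kappa$ and some members of $D_{\kappa^+}(p_0)$, so $|E|\leq\kappa$. Thus $D_i\setminus R$ is disjoint from $E$ for $\kappa^+$ many $i$. For each such $i$, enumerate the points of $D_i$ without repetition as $\langle a^i_\xi:\xi<\gamma_i\rangle$, and record:
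\begin{itemize}
\item the ordinal $\gamma_i<\kappa$ and the position of each point of $R$;
\item the levels of the $a^i_\xi$ and of the members of $R$;
\item the labels of rank $\leq\kappa$ in each $u_{p_i}(a^i_\xi,a^i_\eta)$;
\item the entries with key $\leq\kappa$ of each $F_{p_i}(a^i_\xi,y)$, for labels $y\in R$.
\end{itemize}
There are at most $\kappa$ possible records, so some $i\neq j$ have the same record. Choose $q\in G^\kappa$ below $p_0^\kappa$, $p_i^\kappa$ and $p_j^\kappa$. Apply Lemma \ref{lem:projection}(3) to obtain $p_i'\leq p_i$ and $p_j'\leq p_j$, both with projection $q$.

These two conditions satisfy (B)(i) and (B)(iii) of Lemma \ref{lem:amalgamation}, with $\pi(a^j_\xi)=a^i_\xi$. For (B)(ii), let $y\in(D_i\cup D_j)\setminus R$ be a label. Since $y\notin E$, its rank and its level in $p_0^\kappa$ exceed $\kappa$. Its level in $q$ is $\kappa$. The points of $R$ have level $\kappa$ in $p_0^\kappa$. So (O3) for $q\leq p_0^\kappa$ gives $F_q(c,y)\neq F_q(c',y)$ for distinct points $c,c'\in R$. Lemma \ref{lem:amalgamation} now gives a common extension of $p_i$ and $p_j$ in $\PP/G^\kappa$.
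\end{proof}

Suppose that a regular cardinal $\theta$ of $\V$ has cofinality $\kappa<\theta$ in $\V[G]$. Then $\kappa$ is regular in $\V$. We have $\kappa>\omega$ by $\sigma$-closure, and $\kappa<\lambda$ because $|\PP|\leq\lambda$. In $\V[G^\kappa]$ the cofinality of $\theta$ is still greater than $\kappa$. This remains true in any $\kappa^+$-c.c.\ extension of that model, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:generic}
Let $G$ be $\PP$-generic over $\V$. In $\V[G]$ there are a set $Y$ of labels, finite sets $u(a,b)=u(b,a)\subseteq Y$, and a function $f$ on $\lambda\times Y$ such that:
\begin{enumerate}
\item $a\in\dcl(u(a,b))$ whenever $a\neq b$;
\item $f(c,y)\in\dcl(u^{<y}(a,b,c))$ whenever $y\in u(a,b)$;
\item $\{y\in Y:f(c,y)=f(c',y)\}$ is countable whenever $c\neq c'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For each point $a$, the conditions giving it level $\omega$ are dense. To see this, suppose that $\ell_p(a)=\kappa>\omega$. Obtain $p_2$ from $p^\kappa$ by changing the level of $a$ to $\omega$. This does not change the level of any pair of distinct points, so $p_2$ is a condition. Case (A) of Lemma \ref{lem:amalgamation} gives a common extension of $p$ and $p_2$.

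Define $u(a,b)=u_p(a,b)$ for any $p\in G$ with $\ell_p(a,b)=\omega$, and let $Y$ be the union of these sets. By (C2), every $y\in Y$ has level $\omega$ in some member of $G$. So we may define $f(c,y)=f_p(c,y)$ for any $p\in G$ with $\ell_p(c,y)=\omega$. By (O2), these definitions do not depend on $p$. Statements (1) and (2) follow from (C4) and (C5).

For (3), fix $p\in G$ with $\ell_p(c,c')=\omega$. If $y\in Y$ and $\ell_p(y)>\omega$, then (O3) gives $f(c,y)\neq f(c',y)$. The remaining labels lie in the countable set $D_{\omega_1}(p)$.
\end{proof}

We next reduce countable agreement to finite agreement. This is the c.c.c.\ step of Baumgartner's method \cite{Bau}, in a form for functions; compare \cite{Zap}.

\begin{Lemma}\label{lem:thin}
Let $|Z|\leq\lambda$, and suppose that a countable set $A(c,c')\subseteq Z$ is given for each pair $c\neq c'$ in $\lambda$. There is a c.c.c.\ poset of size at most $\lambda$ which adds a function $w:\lambda\times Z\rightarrow\omega$ such that $\{z\in A(c,c'):w(c,z)=w(c',z)\}$ is finite for all $c\neq c'$.
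\end{Lemma}

\begin{proof}
A condition is a function $p:X_p\times Z_p\rightarrow\omega$, where $X_p\subseteq\lambda$ and $Z_p\subseteq Z$ are finite and nonempty. Put $q\leq p$ if $q\supseteq p$ and $q(c,z)\neq q(c',z)$ whenever $c\neq c'$ are in $X_p$ and $z\in A(c,c')\cap(Z_q\setminus Z_p)$. We can enlarge the domain of a condition to any finite rectangle by using new, pairwise distinct values. So the generic function is as required.

Given uncountably many conditions, we may assume that the sets $X_p$ and $Z_p$ form $\Delta$-systems with roots $X^*$ and $Z^*$, and that the conditions agree on $X^*\times Z^*$. After discarding countably many conditions, each $Z_p\setminus Z^*$ is disjoint from $A(c,c')$ for all $c\neq c'$ in $X^*$. Take two remaining conditions $p$ and $q$, and extend their union to $(X_p\cup X_q)\times(Z_p\cup Z_q)$ using new, pairwise distinct values.

If $c\neq c'$ are in $X_p$ and $z\in A(c,c')\cap(Z_q\setminus Z_p)$, then one of $c,c'$ is outside $X^*$. Its value at $z$ is therefore new. So the resulting condition extends $p$, and by symmetry it extends $q$.
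\end{proof}

\begin{Theorem}\label{thm:colorings}
Assume GCH and that there is a Kurepa tree. For every regular $\lambda\geq\omega_3$ there is a cofinality preserving extension in which $\lambda^{\aleph_0}=\lambda$, there is a box-free function on $\lambda^3$, and there is a separating function.
\end{Theorem}

\begin{proof}
We begin in $\V$. Enumerating the levels of the Kurepa tree gives pairwise eventually different functions $g_c:\omega_1\rightarrow\omega$, for $c<\omega_2$. We also use the standard fact (see \cite{Twalks}) that there are countable-to-one maps $k_c:c\rightarrow\omega_1$, for $c<\omega_2$, any two of which differ at only countably many points of their common domain. To construct them, let $k_{c+1}$ extend $k_c$. For limit $c$, fix a continuous cofinal sequence $\langle c_i:i<\cf(c)\rangle$ with $c_0=0$, and put $k_c(a)=\max\{i,k_{c_{i+1}}(a)\}$ for $c_i\leq a<c_{i+1}$. Both properties follow by induction.

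Put $d_0(c,a)=g_c(k_c(a))$ for $a<c<\omega_2$. Then for $c<c'<\omega_2$, the set
\[
A_0(c,c')=A_0(c',c)=\{a<c:d_0(c,a)=d_0(c',a)\}
\]
is countable. Let $A_0(c,c')$ be empty for all other pairs from $\lambda$.

Force with $\PP$, and let $Y$, $u$ and $f$ be as in Lemma \ref{lem:generic}. Then force with the poset of Lemma \ref{lem:thin}, for $Z=Y\cup\omega_2$ and
\[
A(c,c')=A_0(c,c')\cup\{y\in Y:f(c,y)=f(c',y)\}.
\]
Cofinalities are preserved. The first step is $\sigma$-closed and the second is c.c.c.\ of size at most $\lambda$, so $\lambda^{\aleph_0}=\lambda$ still holds. Work in the resulting model.

For $a<c<\omega_2$, let $d(c,a)$ be a positive integer coding $\langle d_0(c,a),w(c,a)\rangle$. Put $d(c,a)=0$ for $c\leq a<\omega_2$. This function is separating.

Next put $\bar f(c,y)=\langle f(c,y),w(c,y)\rangle$. For $c\neq c'$, the set
\[
J(c,c')=\{y\in Y:\bar f(c,y)=\bar f(c',y)\}
\]
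is finite. Fix a well-ordering $\prec$ of $Y$ in which labels of smaller rank come first. Given distinct points $a,b,c$, list $u(a,b,c)$ as $y_0\prec\dots\prec y_{n-1}$. Let $\psi(a,b,c)$ be a positive integer coding the following data:
\begin{itemize}
\item the number $n$, and for each $j<n$, which of $u(a,b)$, $u(a,c)$ and $u(b,c)$ contain $y_j$;
\item for each $j$ with $y_j\in u(a,b)$, the number $w(c,y_j)$ and a formula defining $f(c,y_j)$ from $y_0,\dots,y_{j-1}$, and the corresponding data for the other two pairs;
\item a formula defining $a$ from $y_0,\dots,y_{n-1}$.
\end{itemize}
The formulas are interpreted in $H(\lambda^+)^{\V}$, and they exist by Lemma \ref{lem:generic}. Give triples with a repetition the color $0$.

Suppose that $\psi$ is constant on $A\times B\times C$, where $A$, $B$ and $C$ are infinite. The constant is positive, so we may regard $y_0,\dots,y_{n-1}$ as functions on this product.

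\begin{Claim}
Each $y_j$ takes only finitely many values on $A\times B\times C$.
\end{Claim}

\begin{proof}
Assume this for all indices below $j$. By symmetry, suppose the color specifies that $y_j\in u(a,b)$. The color also determines the position of $y_j$ in the $\prec$-increasing enumeration of $u(a,b)$. So $y_j=y_j(a,b)$ does not depend on $c$.

The value $\bar f(c,y_j(a,b))$ is determined by the color and by $y_0,\dots,y_{j-1}$. By the induction hypothesis, it takes some finite number $M$ of values on the product. Fix $C_0\subseteq C$ of size $M+1$. For every $\langle a,b\rangle\in A\times B$, two distinct $c,c'\in C_0$ give the same value, which means that $y_j(a,b)\in J(c,c')$. Thus all values of $y_j$ lie in the union of the finitely many finite sets $J(c,c')$ with $c\neq c'$ in $C_0$.
\end{proof}

A single formula defines $a$ from $y_0,\dots,y_{n-1}$ throughout the product. So $A$ is finite, a contradiction. Hence $\psi$ is box-free.
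\end{proof}

\begin{Cor}\label{cor:main}
Assume GCH and that there is a Kurepa tree; for instance, assume $\V=\mathbf L$. Let $\lambda\geq\omega_3$ be regular. There is a cofinality preserving extension in which $\cont=\lambda$ and
\begin{align*}
\omega_1&\not\rightarrow(\omega_1,\omega+2)^2, & \omega_2&\not\rightarrow(\omega_1,\omega+3)^2,\\
\omega_3&\not\rightarrow(\omega_1,\omega\cdot2+2)^2, & \cont&\not\rightarrow(\omega_1,\omega\cdot3)^2.
\end{align*}
\end{Cor}

\begin{proof}
Apply Theorem \ref{thm:negative} in the model of Theorem \ref{thm:colorings}. The last forcing is c.c.c.\ of size $\lambda=\lambda^{\aleph_0}$, so $\cont\leq\lambda$ in the final model. Since $\cont^+\rightarrow(\omega_1,\omega_1)^2$ and $\lambda\not\rightarrow(\omega_1,\omega\cdot3)^2$, we also have $\lambda\leq\cont$.
\end{proof}

Negative relations pass to smaller vertex sets, so Theorem \ref{thm:positive} and Corollary \ref{cor:main} establish the table in Section \ref{sec:intro} and answer Question \ref{q:main}. They also show that the threshold $\omega\cdot3$ is the same for every uncountable first goal $\alpha$. If $\kappa\geq\alpha$ is regular, then $\kappa^{+++}\rightarrow(\alpha,\beta)^2$ for all $\beta<\omega\cdot3$, whereas $\lambda\not\rightarrow(\alpha,\omega\cdot3)^2$ is consistent for arbitrarily large $\lambda$. Our exact results at the first two successors, however, concern only $\kappa=\omega_1$.

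\begin{Question}
Let $\kappa>\omega_1$ be regular. Are $\kappa^+\not\rightarrow(\kappa,\omega+3)^2$ and $\kappa^{++}\not\rightarrow(\kappa,\omega\cdot2+2)^2$ consistent?
\end{Question}

The proof of Theorem \ref{thm:positive} also relies on there being just one color with a countable goal.

\begin{Question}
For which countable $\beta$ is there a bound, independent of the value of $\cont$, on the least $\lambda$ satisfying the three-color relation $\lambda\rightarrow(\omega_1,\beta,\beta)^2$?
\end{Question}

\end{document}
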